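\documentclass{amsart}

\usepackage{amsmath,amssymb,amsthm}
\usepackage{a4wide}
\usepackage{hyperref}

\theoremstyle{plain}
\newtheorem{lemma}{Lemma}[section]
\newtheorem{theorem}[lemma]{Theorem}
\newtheorem{corollary}[lemma]{Corollary}
\newtheorem{proposition}[lemma]{Proposition}
\theoremstyle{definition}
\newtheorem{definition}[lemma]{Definition}
\newtheorem{remark}[lemma]{Remark}
\newtheorem{example}[lemma]{Example}

\newcommand{\zet}{\mathbb{Z}}
\newcommand{\RR}{\mathbb{R}}
\newcommand{\CC}{\mathbb{C}}
\newcommand{\ind}{\mathrm{Ind}}
\newcommand{\cone}{\mathrm{Cone}}
\newcommand{\incl}{\hookrightarrow}
\newcommand{\wt}{\widetilde}
\renewcommand{\subset}{\subseteq}

\begin{document}
\title[Equivariant homotopy types and the powers of cycles]{The equivariant homotopy type of independence complexes of powers of cycles}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
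We determine the independence complex of the $r$-th power of the $n$-cycle up to $\zet/n$-equivariant homotopy equivalence, for all $r\geq1$ and $n\geq r+1$. As applications we describe the rotation action on homology, the orbit spaces for prime $n$, and the ordinary homotopy type. The last is given by a closed formula, which replaces a recursion of Adamaszek and supplies its initial conditions.
\end{abstract}
\maketitle

\section{Introduction}

The independent sets of a finite graph form a simplicial complex, its independence complex $\ind(\cdot)$. We study it for the $r$-th power $C_n^r$ of the cycle, the graph on $\zet/n$ in which vertices at cyclic distance at most $r$ are adjacent. The group $G=\zet/n$ acts by rotations, and our aim is to identify $\ind(C_n^r)$ together with this action.

Kozlov \cite{Koz} found the homotopy type for $r=1$ and asked about $r\geq2$. Adamaszek \cite[Thm.~1.1]{Ada} proved that
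\begin{equation}\label{eq:ada}
\ind(C_n^r)\simeq\Sigma^2\,\ind(C^r_{n-(3r+3)})\vee X_{n,r}\qquad\text{for } n\geq 5r+4,
\end{equation}
where $X_{n,r}$ is a wedge of triple suspensions of independence complexes of powers of paths. He expected wedges of spheres for $n<5r+4$; see \cite[Rem.~6.6]{Ada}, which also mentions methods of computation due to Testa and Joji\'c. Kim \cite{Kim} computed these initial values for $r=3$. The relation \eqref{eq:ada} compares cycles of different lengths and carries no information about the action.

Some equivariant results exist for $r=1$. \v Zivaljevi\'c \cite{Ziv} considered an involution of $\ind(C_n)$. Hesselholt \cite{Hes} and Angeltveit \cite{Ang} compared the complexes of subsets of $\zet/n$ with gaps in a two-generator semigroup to representation spheres; the semigroup $\langle2,3\rangle$ gives $\ind(C_n)$. For homology lattices of individual circulant complexes see also \cite{WL}.

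Our answer has two ingredients. Put $m=r+1$ and $N=\lfloor n/m\rfloor$. A nonempty set $\sigma\subset\zet/n$ cuts the cycle into $|\sigma|$ arcs, its \emph{gaps}. We call $\sigma$ a \emph{tiling} if all its gaps have lengths in $\{m+1,\ldots,2m-1\}$. The set $T_k$ of $k$-element tilings has cardinality
$$|T_k|=\frac nk\,[z^n]\,(z^{m+1}+\cdots+z^{2m-1})^k .$$
Next, let $\CC(j)$ be the complex line on which $1\in G$ acts by $e^{2\pi ij/n}$. For $1\leq j\leq N$ let $O_j$ be its unit circle, except that $O_N$ is the set of $m$-th roots of unity if $n=Nm$. Define
$$J_k=O_k\ast O_{k+1}\ast\cdots\ast O_N .$$
We regard this join as a subset of the unit sphere of $\CC(k)\oplus\cdots\oplus\CC(N)$. It is the whole sphere if $m\nmid n$, and it is empty if $k>N$. Representations whose weights fill an interval also occur in \cite{Hes}.

\begin{theorem}\label{thm:main}
Let $r\geq1$, $n\geq r+1$ and $\ell=\lfloor n/(m+1)\rfloor$. Then $\ind(C_n^r)$ is $G$-homotopy equivalent to the space $M$ of Definition~\ref{def:model}. This space is built from $J_{\ell+1}$ by attaching, for $k=\ell,\ell-1,\ldots,1$ in turn,
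\begin{itemize}
\item a linear $S^{k-2}$-bundle over the circle $O_k$, if $k>2n/(3m)$, and
\item one $(k-1)$-disc for each $F\in T_k$, with $G$ acting on the discs as on the simplices $F$.
\end{itemize}
\end{theorem}

Definition~\ref{def:model} specifies the attaching maps as lifts of explicit maps to the joins $J_k$. To state the consequences, write $n=3mq+\rho$ with $-m<\rho\leq2m$ and put
$$(k_0,\varepsilon)=\begin{cases}
(2q,\ 1)&\text{if } 0<|\rho|<m,\\
(2q,\ -r)&\text{if }\rho=0,\\
(2q+1,\ r)&\text{if }\rho=m\text{ or }\rho=2m,\\
(2q+1,\ -1)&\text{if } m<\rho<2m.
\end{cases}$$
Let $\zet[T_k]$ be the $G$-module of simplicial chains spanned by the oriented simplices $F\in T_k$.

\begin{corollary}\label{cor:main}
Let $r\geq1$ and $n\geq r+1$.
\begin{itemize}
\item[a)] $\ind(C_n^r)$ is homotopy equivalent to a wedge of spheres. The number of spheres of dimension $k-1$ is $|T_k|$ for $k\neq k_0$ and $|T_k|+\varepsilon$ for $k=k_0$.
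\item[b)] For $k\neq k_0$ there is an isomorphism of $\zet G$-modules $\wt H_{k-1}(\ind(C_n^r);\zet)\cong\zet[T_k]$. For $k=k_0$ the character of the left side is that of the right side plus $\mathrm{sgn}(\varepsilon)\,\omega$. Here $\omega$ is the trivial character if $m\nmid n$, and the sum of the $r$ nontrivial characters of the quotient $\zet/m$ if $m\mid n$.
\item[c)] Let $n>m$ be prime and let $L=J_{N-q+1}/G$, a lens space of dimension $2q-1$. If $\varepsilon=1$ then
$$\ind(C_n^r)/G\simeq L\vee\bigvee_k\bigvee^{|T_k|/n}S^{k-1}.$$
If $\varepsilon=-1$, one of the spheres $S^{2q}$ is replaced by a $2q$-cell attached to $L$ along the covering map.
\end{itemize}
\end{corollary}

The idea is to filter $\ind(C_n^r)$ so that its stages behave like skeleta of the joins $J_k$. This is done in Section~\ref{sect:filtration}. In Section~\ref{sect:cancel} we show that such a skeleton is determined by its Euler characteristic if it has enough free cells. Theorem~\ref{thm:main} is proved in Section~\ref{sect:powers} and Corollary~\ref{cor:main} in Section~\ref{sect:appl}.

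\section{Notation}\label{sect:notation}

A gap is \emph{long} if its length is at least $m$ and \emph{short} otherwise. Let $X=X(n)$ be the complex of sets with only long gaps. It equals $\ind(C_n^r)$ for $n\geq m$ and is empty for $n<m$. Note that $T_k\neq\emptyset$ exactly when $k(m+1)\leq n\leq k(2m-1)$.

Suppose $y=n/m-k>0$. Then $J_{k+1}$ and $J_k$ are, up to homotopy, wedges of spheres of dimensions $p_k-1$ and $p_k+1$ respectively, where $S^{-1}=\emptyset$ and
\begin{equation}\label{eq:p}
p_k=\lfloor y\rfloor+\lceil y\rceil-1 .
\end{equation}
There is one sphere if $m\nmid n$ and there are $r$ otherwise. We call $k$ \emph{dense} if $3km>2n$, that is $y<k/2$, and \emph{sparse} otherwise. If $k$ is dense then $p_k\leq k-1$, and if $k$ is sparse then $p_k\geq k-1$. Moreover
\begin{equation}\label{eq:border}
p_k=k-1\iff\big(k\text{ odd and }|y-k/2|<1/2\big)\ \text{ or }\ \big(k\text{ even and }y=k/2\big).
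\end{equation}
In the first alternative $m\nmid n$. In the second we call $k$ \emph{exceptional}.

The letter $H$ always denotes a subgroup of $G$, and $s$ is its order. The $H$-invariant subsets of $\zet/n$ correspond to subsets of $\zet/(n/s)$, so that
$$X^H=X(n/s),\qquad J_k^H=J_{\lceil k/s\rceil}(n/s),\qquad T_k^H=T_{k/s}(n/s),$$
where the last set is empty if $s\nmid k$. We write $G_k$ for the subgroup of order $\gcd(k,n)$. It is the stabilizer of each point of $O_k$, and it contains the stabilizer $G_F$ of each $F\in T_k$.

A map is \emph{$c$-connected} if it is bijective on $\pi_i$ for $i<c$ and surjective on $\pi_c$. We use two standard facts about $G$-CW complexes \cite[Ch.~II]{tD}.
\begin{itemize}
\item A $G$-map is a $G$-homotopy equivalence if it is a homotopy equivalence on all fixed sets.
\item A $G$-map $E\to B$ lifts along $f:Y\to B$ up to $G$-homotopy if $f^H$ is $(\dim E^H)$-connected whenever $E^H\neq\emptyset$. This also holds relative to a subcomplex on which a lift is given. In particular, with one more degree of connectivity, homotopies lift as well.
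\end{itemize}
For discrete Morse theory and Quillen's fibre lemma see \cite{Book}. We also need the following result.

\begin{theorem}[{\cite[Thm.~3.5]{AAFPP}}]\label{thm:nerve}
The complex of subsets of $\zet/n$ with at least one long gap is homotopy equivalent to $S^{2N-1}$ if $m\nmid n$ and to $\bigvee^rS^{2N-2}$ if $m\mid n$. In other words, it has the homotopy type of $J_1(n)$.
\end{theorem}

\section{A filtration and its consequences}\label{sect:filtration}

The \emph{capacity} of a set with gaps of lengths $g_1,\ldots,g_j$ is $\sum\lfloor g_i/m\rfloor$. It does not decrease when a vertex is removed. Hence the sets of capacity at least $k$ form a $G$-complex $\Delta_k$. Put $X_k=X\cap\Delta_k$. Then $X_1=X$, the complex of Theorem~\ref{thm:nerve} is $\Delta_1$, and
$$\Delta_k^H=\Delta_{\lceil k/s\rceil}(n/s),\qquad X_k^H=X_{\lceil k/s\rceil}(n/s).$$
A face of $X_k\setminus X_{k+1}$ has at most $k$ vertices, and such faces exist only if $n\leq k(2m-1)$.

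\begin{proposition}\label{prop:morse}
Let $k\geq1$.
\begin{itemize}
\item[a)] The inclusion $X_k\incl\Delta_k$ is $(k-1)$-connected.
\item[b)] If $n<k(m+1)$ then $\Delta_k$ collapses onto $X_k$.
\item[c)] If $n=k(m+1)$ then $\Delta_k$ collapses onto the union of $X_k$ and the simplices $(F-1)\cup F$, $F\in T_k$.
\end{itemize}
\end{proposition}
\begin{proof}
A face $\sigma\in\Delta_k\setminus X_k$ has a nonempty set $S$ of short gaps. Choose the terminal vertex of one of them, by a rule depending only on $S$, and order $\zet/n$ linearly starting there. Call $v\in\sigma$ \emph{active} if the gap starting at $v$ either has length at least $2m$, or has length $m$ and is followed by a long gap. If $v$ is the first active vertex, match $\sigma$ with $\sigma\triangle\{v+m\}$. This preserves $S$, the capacity and the first active vertex, so it defines a matching.

Suppose $\sigma_1\subset\tau_1\supseteq\sigma_2\subset\tau_2\supseteq\cdots$ is a closed gradient path. Removing a vertex never increases the number of short gaps, and removing an endpoint of a short gap decreases it. So no such endpoint is removed and $S$ is constant along the path. Let $\tau_1=\sigma_1\cup\{v+m\}$ and $\sigma_2=\tau_1\setminus\{w\}$. If $w$ comes after $v+m$, then $\sigma_2$ is matched with the smaller face $\sigma_2\setminus\{v+m\}$, which is impossible. Thus $w\leq v$, and the predecessor of $w$ is active in $\sigma_2$. The first active vertex therefore moves strictly backwards at each step, a contradiction. The matching is acyclic.

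In a critical face all gaps are shorter than $2m$. So it has at least $k$ long gaps and a short one, and its dimension is at least $k$. This proves a). Each gap of length $m$ in it is followed by a short gap, so $n\geq k(m+1)$. This proves b).

If $n=k(m+1)$, the gap sequence of a critical face consists of blocks $(m+1)$ and $(m,1)$, so the face lies in some $(F-1)\cup F$. It remains to see that the faces $\sigma\notin X_k$ of this simplex are matched among themselves. The order on such a $\sigma$ starts in $F$. If some vertex of $\sigma\cap(F-1)$ starts a long gap, then the predecessor of the first such vertex is in $F$ and is active. Hence the first active vertex $v$ always lies in $F$, and $v+m\in F-1$.
\end{proof}

\begin{lemma}\label{lem:euler}
If $n>km$ then $\chi(X_k,X_{k+1})=(-1)^{k-1}|T_k|$.
\end{lemma}
\begin{proof}
Give a gap of length $g$ a weight $w_g$ and put $w=\sum w_gz^g$. The sum, over nonempty $\sigma\subset\zet/n$, of the product of the weights of the gaps is $n[z^n]\sum_jw^j/j=-n[z^n]\log(1-w)$. Take $w_g=-t^{\lfloor g/m\rfloor}$ for $g\geq m$ and $w_g=0$ otherwise. Then
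$$1-w=\frac{1+t(z^{m+1}+\cdots+z^{2m-1})}{1-tz^m}.$$
In the logarithm the denominator contributes only monomials $t^kz^{km}$. The numerator counts tilings with weight $(-t)^{|F|}$. Compare the coefficients of $t^k$.
\end{proof}

\begin{lemma}\label{lem:orbits}
If $k(m+1)<n<k(2m-1)$ then $T_k$ contains a free $G$-orbit. If also $k\geq3$, $n<(k+1)m$ and $\gcd(k,n)>1$, then it contains two.
\end{lemma}
\begin{proof}
The case $k=1$ is clear. For $k\geq2$ the inequalities allow a tiling whose sequence of gap lengths is nondecreasing and not constant. Such a tiling has trivial stabilizer. Under the additional assumptions $e=n-km$ satisfies $k+2\leq e\leq r$. We can then take the gap lengths to exceed $m$ by $(1,\ldots,1,1,e-k+1)$ or by $(1,\ldots,1,2,e-k)$.
\end{proof}

For $k=1$ the next proposition is closely related to the work of Hesselholt and Madsen \cite{HM}.

\begin{proposition}\label{prop:phi}
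There is a $G$-map $\varphi:\Delta_1\to J_1$ which restricts to a $G$-homotopy equivalence $\Delta_k\to J_k$ for every $k\geq1$.
\end{proposition}
\begin{proof}
\textbf{The map.} Fix $1\leq k\leq N$ and put $e=n-km$. Let $\Lambda=\Lambda(k,e)$ be the complex with vertex set $\zet^2/\zet(k,e)$ whose faces are the finite sets whose preimage in $\zet^2$ is a chain in the product order. The differences $(a,b)$ of consecutive elements of this chain are the \emph{steps} of the face. Let $\Lambda'$ be the subcomplex of faces having a step with $b\geq m$. Define the \emph{height} of a vertex by $h(\alpha,\beta)=k\beta-e\alpha$ and extend $h$ linearly.

The map $(\alpha,\beta)\mapsto m\alpha+\beta\in\zet/n$ turns a step $(a,b)$ into a gap of length $ma+b$. Its kernel is generated by $(-1,m)$, which has height $n$. A set of capacity exactly $k$ lifts to a face outside $\Lambda'$, uniquely once one vertex is lifted. Hence $|\Lambda|\setminus|\Lambda'|$ is an infinite cyclic cover of $U_k=|\Delta_k|\setminus|\Delta_{k+1}|$, and we get a map
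$$c_k=e^{2\pi ih/n}:U_k\to O_k .$$
It is equivariant because translation by $(0,1)$ raises heights by $k$.

Write $x\in|\Delta_1|$ as a convex combination of the barycentres of a chain of faces, and group the terms by capacity. This gives $x=\sum t_kx_k$ with $x_k\in U_k$. Set $\varphi(x)=\sum t_kc_k(x_k)$ in the join $J_1$. This is a continuous $G$-map with $\varphi^{-1}(J_k)=\Delta_k$. On $H$-fixed points it is the corresponding map for $n/s$. So it suffices to show that each $\Delta_k\to J_k$ is an ordinary homotopy equivalence.

\textbf{The cover.} Let $e\geq1$. We claim that $\Lambda$ is contractible. Consider the finite subcomplex induced by the vertices with heights in an interval $(h_0,h_1]$, where $h_1-h_0\geq k$, and let $v$ be a lowest vertex. In any face containing $v$, the step leaving $v$ has $b\geq1$. So, if $h(v)\leq h_1-k$, the link of $v$ is a cone with apex $v+(0,1)$, and $v$ can be deleted. Repeating this leaves the vertices with heights in $(h_1-k,h_1]$. Their preimage has one point for each $\alpha$, with $\beta$ nondecreasing in $\alpha$, so they span a simplex. These subcomplexes exhaust $\Lambda$, and the claim follows.

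The coordinate $\beta$ gives a simplicial map from $\Lambda$ to the full simplex on $\zet/e$. The preimage of a face with $j$ vertices is isomorphic to $\Lambda(k,j)$, and the preimage of $\Delta_1(e)$ is $\Lambda'$. The fibre lemma and Theorem~\ref{thm:nerve} give $\Lambda'\simeq J_1(e)\cong J_{k+1}(n)$. Therefore
\begin{equation}\label{eq:cover}
H_\ast(\Lambda,\Lambda')\cong\wt H_{\ast-1}(J_{k+1}),
\end{equation}
which is free abelian of finite rank and concentrated in degree $p_k$.

Let $U'_k\subset U_k$ be the set where $t_k<1$. Let $W_k=J_k\setminus J_{k+1}$, the product of $O_k$ with the open cone on $J_{k+1}$, and let $W_k'=W_k\setminus O_k$. By excision the map $\varphi:(U_k,U_k')\to(W_k,W_k')$ computes $H_\ast(\Delta_k,\Delta_{k+1})\to H_\ast(J_k,J_{k+1})$. Its $O_k$-coordinate is homotopic to $c_k$, so it lifts to the infinite cyclic covers. Both covering pairs have homology \eqref{eq:cover}. By the Wang sequence, the homology of each pair downstairs vanishes below degree $p_k$, and in degree $p_k$ it is a quotient of the homology of the cover.

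\textbf{Induction.} For $k=N$ and $e=0$ the complex $\Delta_N$ consists of $m$ disjoint simplices, sent to the $m$ points of $O_N$. For $k=N$ and $e>0$ we have $\Lambda'=\emptyset$, and $c_N$ is an equivalence because $\Lambda$ is contractible.

Let $k<N$ and assume the result for $k+1$. Since $p_j\geq p_k+2$ for $j<k$, we have $H_i(\Delta_1,\Delta_k)=0$ for $i\leq p_k+1$. Theorem~\ref{thm:nerve} then gives $\wt H_i(\Delta_k)=0$ for $i\leq p_k$. Thus the boundary map $H_{p_k}(\Delta_k,\Delta_{k+1})\to\wt H_{p_k-1}(\Delta_{k+1})$ is an isomorphism. The same holds for $J$. So $\varphi$ is an isomorphism on $H_{p_k}$ of the pairs, and these groups are isomorphic to \eqref{eq:cover}.

The two quotient maps from the covers must then be isomorphisms. Hence the lift of $\varphi$ is a homology isomorphism. By the Wang sequences and the five lemma, so is $\varphi:\Delta_k\to J_k$.

Finally, both spaces are simply connected. Indeed, $\Delta_k$ contains every edge and every triangle $\{u,v,v+1\}$, because for these faces the remainders of the gap lengths modulo $m$ add up to less than $2m$.
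\end{proof}

\section{Cancellation of free cells}\label{sect:cancel}

The arguments here adapt the classical comparison of complexes through stably free modules \cite{Wall,Dyer}. Let $A\subset Y\subset B$ and $A\subset Z$ be finite $G$-complexes with $B$ connected. Let $\psi:Z\to B$ be a $G$-map extending the inclusion of $A$. We assume that, for some $c\geq1$:
\begin{itemize}
\item all cells of $(Y,A)$ and $(Z,A)$ are free and of dimension at most $c$, and $\chi(Y,A)=\chi(Z,A)$;
\item the maps $\psi$ and $Y\incl B$ are $c$-connected;
\item the group $\Gamma$ of all lifts of elements of $G$ to the universal cover $\wt B$ is a finite cyclic group, or the product of one with $\zet$.
\end{itemize}
Tildes on spaces denote pullbacks of $\wt B$. We call $\psi$ \emph{compressible} if it is $G$-homotopic, relative to $A$, to a map $Z\to Y$ which is a homotopy equivalence.

The ring $R=\zet\Gamma$ is commutative and noetherian. Its Krull dimension $d$ is $1$ if $\Gamma$ is finite and $2$ otherwise. We use two facts about it.
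\begin{itemize}
\item If $u\geq d+1$ and $(y_1,\ldots,y_u,z)$ is a unimodular row, then $(y_1+a_1z,\ldots,y_u+a_uz)$ is unimodular for some $a_i\in R$. This is Bass's stable range theorem \cite{Bass}.
\item Finitely generated stably free $R$-modules are free. Indeed, this holds over $R_0[x,x^{-1}]$ for every commutative ring $R_0$ of dimension at most $1$ (see \cite{MA}; the noetherian case goes back to \cite{Sus}), and hence over $R_0$.
\end{itemize}
Put $C=C_c(\wt Z,\wt A)$. Let $K_Z\subset C$ be the kernel of $H_c(\wt Z,\wt A)\to H_c(\wt B,\wt A)$, and define $K_Y$ likewise.

\begin{lemma}\label{lem:cancel}
Let $c\geq2$. Each of the following conditions implies that $\psi$ is compressible.
\begin{itemize}
\item[a)] $K_Z$ contains a free direct summand of $C$ of rank $d$.
\item[b)] The inclusion of $A$ extends to a $(c+1)$-connected $G$-map $Z_0\to B$, where $(Z_0,A)$ has finitely many cells, all free and of dimension at most $c$.
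\item[c)] $B$ is simply connected, $H_i(B,A)=0$ for $i<c$, and $H_c(B,A)$ is $0$ or the trivial module $\zet$.
\end{itemize}
\end{lemma}
\begin{proof}
Deform $\psi$ relative to $A$ to a cellular map $f:Z\to Y$. It is an isomorphism on $\pi_1$ and on $H_i(-,\wt A)$ for $i<c$. It also identifies $H_c(\wt Z,\wt A)/K_Z$ with $H_c(\wt Y,\wt A)/K_Y$, since both are $H_c(\wt B,\wt A)$. So $f$ is an equivalence as soon as $f_\ast:K_Z\to K_Y$ is an isomorphism.

By the relative Hurewicz theorem, $\pi_{c+1}(B,Y)\cong H_{c+1}(\wt B,\wt Y)$, and this group maps onto $K_Y$. By altering the deformation on the $c$-cells,
\begin{equation}\label{eq:alter}
\text{we may add to $f_\ast$ the restriction of any $R$-homomorphism } C\to K_Y .
\end{equation}

Choose a surjection $\eta:R^b\to K_Y$ and let $L$ be the kernel of $(f_\ast,\eta):K_Z\oplus R^b\to K_Y$. Consider the chain map $C_\ast(\wt Z,\wt A)\oplus R^b\to C_\ast(\wt Y,\wt A)$, with $R^b$ in degree $c$. Its mapping cone is a finite free complex whose only homology is $L$, inside the top term $C\oplus R^b$. Hence $L$ is a stably free direct summand of $C\oplus R^b$. The Euler characteristics agree, so $L\cong R^b$.

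\textbf{a)} Write $C=C'\oplus R^d$ and $K_Z=K'\oplus R^d$, and put $u=d+b$. We claim that some automorphism
$$\theta(x,y)=(x,\lambda x+\mu y)\quad\text{of } C'\oplus R^u,\qquad\lambda:C'\to R^u,\quad\mu\in GL_u(R),$$
makes $\theta L$ project isomorphically onto the last $b$ coordinates. We prove this for any free direct summand $L$ of rank $b$, by induction on $b$.

Let $b\geq1$ and let $l=(x,y)$ be a basis element of $L$. There is a functional $\xi$ on $C'$ for which $(y,\xi(x))$ is unimodular. By Bass's theorem a suitable $\lambda$ makes $y$ unimodular. Since stably free modules are free, a suitable $\mu$ then makes $y$ the last basis vector. Now $L=Rl\oplus L'$, where $L'=L\cap(C'\oplus R^{u-1})$ is a free direct summand of rank $b-1$. Induction applied to $L'$ makes the projection unitriangular in a suitable basis, which proves the claim.

It follows that $\theta^{-1}K_Z$ is a complement of $L$ in $K_Z\oplus R^b$. So $(f_\ast,\eta)\theta^{-1}:K_Z\to K_Y$ is an isomorphism. It differs from $f_\ast$ by $(f_\ast,\eta)(\theta^{-1}-1)$. This map is defined on all of $C$, because $\theta^{-1}-1$ takes values in $R^u\subset K_Z\oplus R^b$. Apply \eqref{eq:alter}.

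\textbf{b)} Lift $Z_0\to B$ to $Z$ relative to $A$. The resulting map $C_\ast(\wt Z_0,\wt A)\to C_\ast(\wt Z,\wt A)/K_Z$ is a quasi-isomorphism. Splitting its exact mapping cone from the bottom shows that $C/K_Z$ is stably free. Thus $K_Z$ is a free direct summand of $C$, and $K_Y=(K_Z\oplus R^b)/L$ is free of the same rank. By \eqref{eq:alter} we can make $f_\ast$ any isomorphism between them.

\textbf{c)} The modules $H_c(Z,A)$ and $H_c(Y,A)$ are the only homology of finite free complexes, and they lie in the top degree. So they are free of the same rank, and the first is a direct summand of $C$. Two surjections $R^u\to\zet$ differ by an element of $GL_u(\zet)$. Hence there is an isomorphism $H_c(Z,A)\to H_c(Y,A)$ over $H_c(B,A)$. Its difference from $f_\ast$ takes values in $K_Y$ and extends to $C$, so \eqref{eq:alter} applies.
\end{proof}

In dimension one we use Nielsen moves instead. Let $\Gamma_0\subset\Gamma$ be generated by the stabilizers of the components of $\wt A$. Let $t$ be the cycle rank of the graph obtained from $Y/G$ by contracting each component of $A/G$ to a point. The corresponding number for $Z$ is the same.

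\begin{lemma}\label{lem:graph}
Let $c=1$. Suppose that $A/G$ has at most two components and that $\Gamma/\Gamma_0$ is cyclic. If this group is infinite, or has order at most $3$, or if $t\geq2$, then $\psi$ is compressible.
\end{lemma}
\begin{proof}
Since $\wt B$ is simply connected, any two $\Gamma$-maps $\wt Z\to\wt B$ which agree on $\wt A$ are $\Gamma$-homotopic relative to $\wt A$. So it suffices to bring the connected spaces $\wt Z$ and $\wt Y$ to a common normal form relative to $\wt A$. We do this by contracting orbits of edges, and by sliding their ends along $\wt A$ and along other orbits.

Contract edges until no vertices remain outside $\wt A$. If $A=\emptyset$, keep one orbit of vertices and treat it as $\wt A$. If the components of $\wt A$ form two orbits, choose an orbit of edges joining them, the \emph{bridges}, and slide the ends of all other edges into the first orbit. Fix a component $A_1$ in the first orbit.

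Each of the $t$ remaining orbits contains an edge from $A_1$ to some $\gamma A_1$. Up to sliding it is determined by its label $\gamma\in\Gamma/\Gamma_0$. By connectedness the labels generate $\Gamma/\Gamma_0$. In particular, the end of a bridge can be slid to any prescribed component in the first orbit.

Reversing and sliding edges lets us negate a label or add one label to another. The Euclidean algorithm leads to the labels $(\gamma,0,\ldots,0)$ with $\gamma$ a generator. In the first two cases $\gamma$ is unique up to sign. If $t\geq2$, we can pass to any other generator $\gamma'$ by $(\gamma,0)\to(\gamma,\gamma')\to(0,\gamma')$.
\end{proof}

\section{Powers of cycles}\label{sect:powers}

We first construct the model. For $1\leq k\leq\ell$ let $D_k$ be the unit disc in
$$V_k=\Big\{w\in\bigoplus_{k<j\leq3k/2}\CC(j)\ :\ w_{3k/2}\in\RR\text{ if $k$ is even}\Big\}.$$
This is a real representation of $G_k$ of dimension $k-1$. For $F\in T_k$, the $G_F$-representation $\RR\oplus V_k$ is the permutation representation on $F$. So $D_k$ is $G_F$-homeomorphic to the simplex $F$.

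We define a $G$-pair $(P_k,E_k)$ and a $G$-map $b_k:P_k\to J_k$ restricting to $a_k:E_k\to J_{k+1}$. Below, $F$ runs over representatives of the orbits in $T_k$.
\begin{itemize}
\item \emph{Dense $k$.} Let
$$Q_k=\Big\{(u,w)\in O_k\times\bigoplus_{k<j\leq3k/2}\CC(j)\ :\ |w|\leq1,\ \ w_{3k/2}\in\RR u^{3/2}\text{ if $k$ is even}\Big\}.$$
This is a disc bundle over $O_k$ whose fibre over $1$ is $D_k$. Form $P_k$ by attaching the discs $G\times_{G_F}D_k$ to $\partial Q_k$ along $\partial D_k\subset\partial Q_k$ and its translates. There is an evident map $P_k\to Q_k$.

Since $N<3k/2$, the space $Q_k$ contains $O_k\times\cone(J_{k+1})$. This is a $G$-deformation retract, as both spaces deform onto the zero section. Let $E_k=O_k\times J_{k+1}\subset\partial Q_k$, let $a_k$ be the projection, and let $b_k$ be the composite
$$P_k\to Q_k\to O_k\times\cone(J_{k+1})\to O_k\ast J_{k+1}=J_k .$$
\item \emph{Sparse $k$.} Let $P_k$ be the disjoint union of the $G\times_{G_F}D_k$ and let $E_k$ be its boundary. On each $\partial D_k$ let $a_k$ be the coordinate inclusion $\partial D_k\subset J_{k+1}$. Let $b_k$ be the conical extension taking the centre of $D_k$ to $1\in O_k$.

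One change is needed if $k$ is exceptional. The last join factors of $\partial D_k$ and $J_{k+1}$ are then $\{1,-1\}$ and the set of $m$-th roots of unity. If $k/|G_F|$ is odd, then $m$ is even and we keep the inclusion. If $k/|G_F|$ is even, then $G_F$ acts trivially on these factors and we send $1,-1$ to $1,e^{2\pi i/m}$.
\end{itemize}
If $s\nmid k$ then $P_k^H=\emptyset$. If $s\mid k$, taking $H$-fixed points gives the same construction for $(n/s,k/s)$. Put $\hat J_k=J_{k+1}\cup_{a_k}P_k$. The map $b_k$ induces a map $\hat J_k\to J_k$.

\begin{definition}\label{def:model}
We define $G$-spaces $M_k$ with $G$-maps $\pi_k:M_k\to J_k$, starting from $M_{\ell+1}=J_{\ell+1}$ and the identity. For $k\leq\ell$ choose a $G$-map $\alpha_k:E_k\to M_{k+1}$ with a $G$-homotopy $\pi_{k+1}\alpha_k\simeq a_k$, and set
$$M_k=M_{k+1}\cup_{\alpha_k}P_k .$$
Extending the homotopy over $P_k$ gives a map $M_k\to\hat J_k$, and $\pi_k$ is its composite with $\hat J_k\to J_k$. Finally, $M=M_1$.
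\end{definition}

We will see that the lifts $\alpha_k$ exist and that the choices do not affect the $G$-homotopy type.

\begin{lemma}\label{lem:model}
If $T_k\neq\emptyset$ then $\hat J_k\to J_k$ is $(k-1)$-connected and $\chi(P_k,E_k)=(-1)^{k-1}|T_k|$.
\end{lemma}
\begin{proof}
The second statement holds because bundles over a circle have Euler characteristic zero.

Let $k$ be dense and let $P_k^0$ be the image of $P_k$ in $Q_k$. Then $Q_k$ is obtained from $P_k^0$ by attaching $k$-cells, and $J_{k+1}\cup Q_k\to J_k$ is an equivalence. The map $P_k\to P_k^0$ only identifies parallel $(k-1)$-cells. So the composite is $(k-1)$-connected.

Let $k$ be sparse. Then $J_k$ is $(k-1)$-connected, and we need $\hat J_k$ to be $(k-2)$-connected. This is clear if $p_k\geq k$. Otherwise we use \eqref{eq:border}. If $k$ is odd then $J_{k+1}=\partial D_k$, and one disc fills it. If $k$ is exceptional then $\hat J_k$ is the join of $S^{k-3}$ with a multigraph which has $|T_k|$ edges and the $m$-th roots of unity as vertices. For $r=1$ this graph is clearly connected. For $r\geq2$ Lemma~\ref{lem:orbits} gives a free orbit of tilings, and its edges join all pairs of consecutive roots.
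\end{proof}

Theorem~\ref{thm:main} is the case $k=1$ of the next statement.

\begin{proposition}\label{prop:main}
The lifts in Definition~\ref{def:model} exist. For any choices and every $1\leq k\leq\ell+1$ there is a $G$-homotopy equivalence $f_k:M_k\to X_k$ such that $\varphi f_k$ is $G$-homotopic to $\pi_k$.
\end{proposition}
\begin{proof}
For $k=\ell+1$, Proposition~\ref{prop:morse}.b) applies to every fixed set. With Proposition~\ref{prop:phi} it shows that $\varphi:X_k\to J_k$ is a $G$-homotopy equivalence.

Let $k\leq\ell$ and suppose that $f_{k+1}$ is given. For $s\mid k$ write $k'=k/s$. By Propositions~\ref{prop:morse}.a) and \ref{prop:phi}, the map $\pi_{k+1}^H$ is $k'$-connected. Since $\dim E_k^H\leq k'-1$, the lift $\alpha_k$ exists. The map $M_k^H\to\hat J_k^H$ is a homotopy pushout of $\pi_{k+1}^H$, so it is also $k'$-connected.

If $n>k(2m-1)$ then $M_k=M_{k+1}$ and $X_k=X_{k+1}$, and we are done. So assume $T_k\neq\emptyset$. Using $f_{k+1}$, replace $(M_{k+1},\pi_{k+1})$ by $(X_{k+1},\varphi)$. Then $M_k$ becomes a space $Z=X_{k+1}\cup P_k$. By Proposition~\ref{prop:phi}, $\pi_k$ lifts to a $G$-map
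$$\psi:Z\to\Delta_k$$
extending the inclusion of $X_{k+1}$. By Lemma~\ref{lem:model}, $\psi^H$ is $(k'-1)$-connected when $s\mid k$. When $s\nmid k$ we have $Z^H=X_{k+1}^H=X_k^H$. We must deform $\psi$ to a $G$-homotopy equivalence $Z\to X_k$. There are three cases.

\textbf{Case 1: $k(m+1)<n<k(2m-1)$.} We treat the subgroups $H$ in decreasing order of size. At the step for $H$ we deform $\psi^H$ to an equivalence $Z^H\to X_k^H$, relative to $X_{k+1}^H$ and the fixed sets of larger subgroups. We then extend the deformation over $Z$, leaving $X_{k+1}$ and the fixed sets already treated unchanged. Only $s\mid k$ needs attention. The inequalities of this case are unchanged on passing to $(n/s,k/s)$, so we may assume that $H$ is trivial.

Let $A\subset X_k$ and $A_Z\subset Z$ consist of $X_{k+1}$ and all points with nontrivial stabilizer. By the earlier steps and the gluing lemma, $\psi$ restricts to an equivalence $A_Z\to A$. Replacing $Z$ by $A\cup_{A_Z}Z$, we may assume $A_Z=A$.

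If $k=1$, then $Z$ and $X_k$ are single free orbits and $\Delta_1$ is connected, so we are done. For $k\geq2$, Proposition~\ref{prop:morse}.a) and Lemmas~\ref{lem:euler} and \ref{lem:model} put us in the setting of Section~\ref{sect:cancel}, with
$$Y=X_k,\qquad B=\Delta_k,\qquad c=k-1 .$$
If $n\geq(k+1)m$ then $B$ is simply connected, $\Gamma=G$ and $d=1$. Otherwise $B\simeq O_k$, $\Gamma\cong\zet\times G_k$ and $d=2$.

\emph{Suppose $k=2$.} Then $2m<n<4m$, and $A$ consists of $X_3$ and, for even $n$, the midpoints of the edges $\{v,v+n/2\}$. Lemma~\ref{lem:graph} applies in each of the following situations.
\begin{itemize}
\item If $n<3m$ then $X_3=\emptyset$ and $\Gamma/\Gamma_0\cong\zet$.
\item If $n>3m$ then $X_3$ is connected and $\Gamma/\Gamma_0$ is trivial.
\item If $n=3m$ then $X_3$ is one orbit of $m$ triangles and $t=\lfloor(m-1)/2\rfloor$. The group $\Gamma/\Gamma_0$ is cyclic, of order $m$ for odd $m$ and $m/2$ for even $m$. So $t\geq2$ or the order is at most $3$.
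\end{itemize}

\emph{Suppose $k\geq3$ and $\gcd(k,n)>1$.} By Lemma~\ref{lem:orbits} there are $d$ free orbits in $T_k$. The same lemma, applied to fixed sets, shows that every subgroup of $G_k$ is the stabilizer of a tiling. Choose a tiling $F_0$ with nontrivial stabilizer, of order $k/2$ if $k$ is exceptional.

The disc of a free representative $F$ and the disc of $F_0$ are mapped identically by $b_k$. So their difference lifts to a cycle of $(\wt Z,\wt X_{k+1})$ which vanishes in $H_c(\wt B,\wt X_{k+1})\cong H_c(\wt J_k,\wt J_{k+1})$. This gives $d$ elements of $K_Z$. Each contains its own free disc with coefficient one, and no other disc of the $d$ free orbits. So they span a free direct summand of $C$, and Lemma~\ref{lem:cancel}.a) applies.

\emph{Suppose $k\geq3$ and $\gcd(k,n)=1$.} Then $A=X_{k+1}$. If $p_k\leq k-2$, then $k$ is dense and Lemma~\ref{lem:cancel}.b) applies with
$$Z_0=X_{k+1}\cup_{\alpha_k}\big(O_k\times\cone(J_{k+1})\big).$$
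If $p_k\geq k-1$, then $B$ is simply connected and $H_i(B,A)=H_i(J_k,J_{k+1})$ for $i\leq c$. These groups vanish unless $i=c=p_k$, when we get $\wt H_{c-1}(J_{k+1})$. An exceptional $k$ satisfies $\frac k2\mid n$, which is excluded here. So by \eqref{eq:border} the space $J_{k+1}$ is then the sphere of a complex representation, and the group is the trivial module $\zet$. Lemma~\ref{lem:cancel}.c) applies.

\textbf{Case 2: $n=k(2m-1)$.} Here $k$ is sparse and $T_k$ is the orbit of a regular $k$-gon $F$, with stabilizer $G_k$. These tilings are the only faces of $X_k\setminus X_{k+1}$. We compare the $G_k$-maps $\varphi:\partial F\to J_{k+1}$ and $a_k:\partial D_k\to J_{k+1}$.

If $r\geq2$ and $k'\geq2$, formula \eqref{eq:p} with $y=rk'/m\geq2k'/3$ shows that $J_{k+1}^H$ is $(k'-2)$-connected. Since $\partial D_k^H$ is a $(k'-2)$-sphere, any two $G_k$-maps $\partial D_k\cong\partial F\to J_{k+1}$ are $G_k$-homotopic.

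If $r=1$ then $J_{k+1}=\partial D_k$ and $a_k$ is the identity on it. Since $\wt H_{k-2}(X_k)=0$, the boundaries of the three translates of $F$ generate $\wt H_{k-2}(X_{k+1})\cong\wt H_{k-2}(J_{k+1})$. So $\varphi|_{\partial F}$ has degree $\pm1$. The same holds on each fixed set, so $\varphi|_{\partial F}$ is a $G_k$-homotopy equivalence.

In both cases the two maps agree up to $G_k$-homotopy and a $G_k$-equivalence $\partial F\to\partial D_k$. The homotopy lifts to $X_{k+1}$, and we obtain a $G$-equivalence $Z\to X_k$ relative to $X_{k+1}$. It is $G$-homotopic to $\psi$ because each $\Delta_k^H$ with $s\mid k$ is $(k'-1)$-connected.

\textbf{Case 3: $n=k(m+1)$ and $r\geq2$.} (For $r=1$ this is Case 2.) Here $k=\ell$ is dense and $T_k$ is the orbit of the regular $k$-gon $F\ni0$. We have $P_k\subset Q_k$, and $Q_k$ is obtained from $P_k$ by attaching one orbit of cells $D_k\times[0,1]$. The map $\pi_k$ extends to a $G$-equivalence from $Z^+=X_{k+1}\cup Q_k$ to $J_k$. So $\psi$ extends to a $G$-equivalence $Z^+\to\Delta_k$.

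The simplex $F\cup(F+1)$ meets $X_k$ in the join of the pairs $\{v,v+1\}$, $v\in F$. This is the boundary of a cross-polytope. It is $G_k$-homeomorphic to the suspension of $\partial D_k$, with the barycentres of $F$ and $F+1$ as poles. Map $\partial(D_k\times[0,1])$ onto it by collapsing the two end discs to the poles. Extend conically into the simplex, and then equivariantly. This defines
$$\iota:(Q_k,P_k)\to(\Delta_k,X_k).$$
By Proposition~\ref{prop:morse}.c), for $s\mid k$ the map $\iota^H$ is an isomorphism on the homology of the pairs. This remains true after pulling back the universal cover of $\Delta_k^H$.

The complex $\Delta_k^{G_k}=\Delta_1(m+1)$ is an $(m+1)$-cycle, which $\varphi$ identifies with $O_k$. Thus $\varphi\iota$ is $G$-homotopic to the identity on the zero section of $Q_k$. It follows that $\iota$ and $\psi|_{Q_k}$ are $G$-homotopic as maps to $\Delta_k$.

Both maps send $E_k$ into $X_k$. If $E_k^H\neq\emptyset$ then $k'\geq m\geq3$, and \eqref{eq:p} gives $\dim E_k^H<2k'/m\leq k'-1$. So the homotopy on $E_k$ can be pushed into $X_k$. By homotopy extension, $\psi$ deforms relative to $X_{k+1}$ to a map $(Z^+,Z)\to(\Delta_k,X_k)$ whose restriction to $(Q_k,P_k)$ is homotopic to $\iota$ as a map of pairs.

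By the five lemma, $Z^H\to X_k^H$ is a homology isomorphism on the covers pulled back from $\Delta_k^H$. For $k'\geq3$ these covers are simply connected, so the map is an equivalence. For $k'\leq2$ we have $Z^H=P_k^H$. If $k'=1$ then $\iota^H$ is a bijection onto $X_k^H$. If $k'=2$, both spaces are necklaces of $m+1$ squares in which consecutive squares share an edge, and $\iota^H$ is an equivalence because it is one on each square and each shared edge. This completes the proof.
\end{proof}

\section{Applications and examples}\label{sect:appl}

\begin{proof}[Proof of Corollary~\ref{cor:main}]
For $n=m$ we have $M=J_1$ and everything is clear, so let $n>m$.

\textbf{a)} Forget the action. Let $k^\ast$ be the largest $k<n/m$ with $p_k\geq k-1$. By \eqref{eq:p} we have $k^\ast\leq\ell$. We claim that for $k^\ast<k\leq\ell+1$
\begin{equation}\label{eq:wedge}
M_k\simeq J_k\vee\bigvee_{j\geq k}\bigvee^{|T_j|}S^{j-1},
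\end{equation}
with $\pi_k$ homotopic to the identity on $J_k$. This holds for $k=\ell+1$. If it holds for $k+1$, then by uniqueness of lifts $\alpha_k$ is homotopic to $a_k$. So $M_k$ is the wedge of $\hat J_k$ with the earlier spheres.

For $k^\ast<k\leq\ell$ the number $k$ is dense. Keep one disc of $P_k$ over each fibre used. Every other disc contributes a sphere $S^{k-1}$. What remains is $P_k^0$, a deformation retract of the connected manifold $Q_k$ with one open ball removed for each kept disc. Since $\dim E_k\leq p_k<k-1$, these holes can be joined by tubes to $\partial Q_k\setminus E_k$. So each hole contributes a sphere $S^{k-1}$ wedged to $J_{k+1}\cup Q_k\simeq J_k$. This proves \eqref{eq:wedge}.

If $p_k\geq k$ then $k$ is sparse and $M_{k+1}$ is $(k-2)$-connected, so each disc contributes a sphere. This covers all $k<k^\ast$. For $k=k^\ast$ there are three possibilities, which we read off from \eqref{eq:p}.
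\begin{itemize}
\item If $\varepsilon>0$ then $p_k=k_0\geq k$. The summand $J_{k+1}$ survives and gives $\varepsilon$ further spheres $S^{k_0-1}$.
\item If $m<\rho<2m$ then $k=k_0$ is odd and $p_k=k-1$. The space $\hat J_k$ consists of $|T_k|$ discs with common boundary $J_{k+1}$ (if $k$ is dense, note that $E_k=\partial Q_k$). It gives $|T_k|-1$ spheres.
\item If $\rho=0$ then $k=k_0$ is exceptional. The space $\hat J_k$ is the join of $S^{k-3}$ and a connected graph with $m$ vertices and $|T_k|$ edges. It gives $|T_k|-r$ spheres.
\end{itemize}

\textbf{c)} For prime $n>m$ the action is free and $m\nmid n$. The argument for a) can therefore be carried out equivariantly, choosing the tubes in the manifold $Q_k/G$. In all cases $k^\ast=N-q$, and passing to orbit spaces gives the statement.

\textbf{b)} Let $\kappa$ be the smallest dense integer. For sparse $k$ the discs of $P_k$ are attached to $M_{k+1}$, whose cells outside $M_\kappa$ have larger dimension. So $H_{k-1}(M,M_\kappa)\cong\zet[T_k]$ for $k<\kappa$, and the other groups of this pair vanish.

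For dense $k\leq\ell$ choose an orbit of tilings with stabilizer $G_k$. Its discs identify $P_k^0$ with a $G$-retract of $P_k$. The relative homology of the map $P_k\to Q_k$ is then concentrated in degree $k$, where it equals
$$H_k(Q_k,P_k^0)\oplus H_{k-1}(P_k,P_k^0)\cong\zet[T_k].$$
The first summand accounts for the chosen orbit and the second for the others. Filtering by $k$, we find that the relative homology of $\pi_\kappa:M_\kappa\to J_\kappa$ is $\zet[T_k]$ in each degree $k\geq\kappa$, and zero in lower degrees.

The only other term in the exact sequences of $\pi_\kappa$ and $(M,M_\kappa)$ is $\wt H_\delta(J_\kappa)$, where $\delta=\dim J_\kappa$. Its character is $\omega$. If $\varepsilon>0$ then $\delta=k_0-1\in\{\kappa-2,\kappa-1\}$, and for degree reasons this term contributes only to $\wt H_{k_0-1}(M)$. If $\varepsilon<0$ there are two possibilities. Either $\delta=\kappa=k_0$, and the term injects into $\zet[T_{k_0}]$ by the ranks in a). Or $\delta=\kappa-3=k_0-2$, and $\zet[T_{k_0}]$ maps onto it by Lemma~\ref{lem:model}. In each case the statement follows.
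\end{proof}

\begin{example}
For $r=3$, part a) gives $\ind(C_{14}^3)\simeq\bigvee^8S^1$ and $\ind(C_{15}^3)\simeq S^1\vee\bigvee^5S^2$, as computed in \cite{Kim}. For $r=2$ and $n=18$ we have $|T_4|=27$ and $\varepsilon=-2$, so $\ind(C_{18}^2)\simeq\bigvee^{25}S^3$, in agreement with \eqref{eq:ada}. For $r=2$ and $n=13$ there is a single orbit of tilings, and c) identifies the orbit space with the Moore space $S^1\cup_{13}e^2$.
\end{example}

\begin{remark}
Theorem~\ref{thm:main} concerns the rotation group. We have not determined the homotopy type with respect to the full dihedral group. The fixed set of a reflection is in general not one of the complexes $X(n')$, so the induction over subgroups in Section~\ref{sect:powers} does not cover it.
\end{remark}

\end{document}
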